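\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\U}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\bB}{\mathbb B}
\newcommand{\re}{\mathord{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\DeclareMathOperator{\dom}{dom}

\title{There may be no semi-P-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ultrafilter on $\omega$ is a semi-P-point if each of its
non-principal Rudin-Keisler predecessors is a finite-to-one image of
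it. We show that ZFC does not prove the existence of semi-P-points.
In fact, it is consistent that below every non-principal ultrafilter
there is a Rudin-Keisler chain of length continuum in which no two
members are nearly coherent. We obtain this in an
$\omega^\omega$-bounding extension where every finitely satisfiable
ground model system of relations in $\aleph_2$ unknowns has a solution
in every non-principal ultrapower of $\omega$ over $\omega$. The main
tool is a cardinal preserving forcing that imitates, modulo each
ultrafilter, any $\aleph_2$ prescribed names for natural numbers from
an arbitrary other forcing.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Ultrafilters on $\omega$ are most often compared by mapping one onto
another. Arbitrary maps give the Rudin-Keisler order, while
finite-to-one maps give the Rudin-Blass order and the relation of near
coherence (see \cite{blassrk}, \cite{ncf}, and \cite{lz}). This paper
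concerns the question whether there must be an ultrafilter for which
the two kinds of maps produce the same images. Throughout,
``ultrafilter'' means non-principal ultrafilter on a countable set.

\begin{df}
For an ultrafilter $\U$ and a function $f$, let
$f(\U)=\{X:f^{-1}[X]\in\U\}$. We write $\VV\leq_{RK}\U$ if $\VV=f(\U)$
for some $f$, and $\VV\leq_{RB}\U$ if $f$ can be taken finite-to-one.
Two ultrafilters are \emph{nearly coherent} if they have a common
$\leq_{RB}$-lower bound. An ultrafilter $\U$ on $\omega$ is a
\emph{P-point} (respectively, \emph{selective}) if each
$f:\omega\to\omega$ is constant or finite-to-one (respectively,
constant or one-to-one) on a member of $\U$.
\end{df}

\begin{df}[\cite{hst}]
An ultrafilter $\U$ is a \emph{semi-P-point} if every ultrafilter
$\VV\leq_{RK}\U$ satisfies $\VV\leq_{RB}\U$.
\end{df}

Every P-point is a semi-P-point. The second notion is much more
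permissive, because a map that is not finite-to-one may be replaced by
an unrelated map with the same image. For example, the first projection
is not finite-to-one on any member of a Fubini square $\U\otimes\U$,
but the second projection is, and both have image $\U$. Semi-P-points
were introduced by Hru\v s\'ak, Sanchis, and Tamariz-Mascar\'ua
\cite{hst}. They proved that the transfinite left powers of a
semi-P-point are semi-P-points, and that ZFC provides ultrafilters that
are not semi-P-points. Their work leaves open whether ZFC provides a
semi-P-point, and as far as we know this has remained open. For
comparison, Shelah proved that there may be no P-points (see
\cite{wimmers}), whereas Kunen \cite{kunen} constructed weak P-points
in ZFC. We settle the problem by showing that the two orders can be
very far apart below every ultrafilter.

\begin{thm}\label{main}
If ZFC is consistent, then so is ZFC together with
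$2^{\aleph_0}=\aleph_2$ and the following statements.
\begin{enumerate}
\item There are no semi-P-points.
\item Below every ultrafilter there is a strictly $\leq_{RK}$-increasing
sequence of length $\omega_2$ of ultrafilters, no two of which are
nearly coherent.
\end{enumerate}
\end{thm}

Several earlier theorems say that, consistently, every ultrafilter has
an image of a prescribed kind. Shelah's theorem is of this form, and
Chodounsk\'y and Guzm\'an \cite{cg} showed that it holds in Silver
extensions. Shelah \cite{nwd} also obtained a model in which every
ultrafilter has an image on the rationals containing no nowhere dense
set. Cancino-Manr\'iquez \cite{cancino} obtained one in which every
ultrafilter has, for each $F_\sigma$ ideal, an image disjoint from that
ideal. In each of these statements the image is required to extend a
Borel filter. Such a filter is meager, and so it has extensions in
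every near-coherence class. For Theorem~\ref{main} we have to prescribe
the near-coherence classes of the images, and for part~(2) we also have
to prescribe how continuum many images are related to each other. Both
tasks are instances of solving a system of relations.

\begin{df}
A \emph{system} is a set $\Sigma$ of expressions
$R(y_{\alpha_1},\dots,y_{\alpha_k})$, where $R\subseteq\omega^k$ and the
$y_\alpha$, for $\alpha<\omega_2$, are unknowns. It is \emph{finitely
satisfiable} if each finite subset has a solution in $\omega$. A
\emph{solution modulo} $\U$ is a family of functions
$f_\alpha:\omega\to\omega$ such that
\[
\{x:R(f_{\alpha_1}(x),\dots,f_{\alpha_k}(x))\}\in\U
\]
for every expression $R(y_{\alpha_1},\dots,y_{\alpha_k})$ in $\Sigma$.
\end{df}

\begin{thm}\label{systems}
Assume GCH. There is a proper, $\omega^\omega$-bounding,
$\aleph_2$-c.c.\ forcing extension, with $2^{\aleph_0}=\aleph_2$, in which
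every finitely satisfiable system from the ground model has a solution
modulo every ultrafilter on $\omega$.
\end{thm}

Generic embeddings of large orders into $\omega^\omega$ modulo finite
sets were studied by Laver \cite{laver} and Farah \cite{farah}. Their
c.c.c.\ constructions add Cohen reals. It is important here that no
unbounded reals are added, since this keeps the near-coherence classes
of the ground model apart.

In Section~\ref{one} we define a forcing that adds functions obeying
prescribed finite patterns outside sets from a given ideal. Its
conditions partition $\omega$ into sets from the ideal and leave a
finite choice on each piece. This form of condition, and the device of
attaching already decided coordinates to an earlier piece during
fusion, come from Shelah's forcing in \cite{nwd}. In
Section~\ref{all} we combine many of these forcings over a product of
Sacks forcings. The Sacks reals ensure that every ultrafilter of the
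final model is disjoint from one of the ideals used.

In Section~\ref{solve} we take the patterns from the collapse of
$\omega_2$ and prove Theorem~\ref{systems}. The counting argument there,
which plays $\omega_1$ against $\omega_2$, is of the kind used by Kunen,
van Mill, and Mills \cite{kvmm} to cover a compact space by nowhere
dense P-sets. We pass from systems of size $\aleph_1$ to systems of size
$\aleph_2$ by a theorem of Kennedy and Shelah \cite{ks}, which is not
needed for part~(1) of Theorem~\ref{main}. Section~\ref{semi} contains
the proof of Theorem~\ref{main}. We do not know the answer to the
following.

\begin{prob}
Is it consistent that there is a semi-P-point but no P-point?
\end{prob}

\section{Forcing Modulo an Ideal}\label{one}

This section describes a single coordinate of the final forcing. It
uses no assumptions on cardinal arithmetic, and its results will later
be applied inside generic extensions. Ideals on $\omega$ are proper and
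contain the finite sets. ``Almost all'' means all but finitely many.

\subsection{Patterns and Templates}

\begin{df}
A \emph{pattern family} is a nonempty set $\PP$ of finite partial
functions from $\omega_2$ to $\omega$ that is closed under restrictions
and has the following extension property: if $s\in\PP$ and
$\alpha<\omega_2$, then $s\subseteq s'$ for some $s'\in\PP$ with
$\alpha\in\dom s'$. Functions $f_\alpha:\omega\to\omega$, for
$\alpha<\omega_2$, \emph{realize $\PP$ modulo} $\U$ if
\[
\{x:\langle f_\alpha(x):\alpha\in e\rangle\in\PP\}\in\U
\]
for every finite $e\subseteq\omega_2$.
\end{df}

Fix a pattern family $\PP$ until the end of Section~\ref{all}. For
countable $a\subseteq\omega_2$, let $X_a$ be the set of all
$g:a\to\omega$ whose finite restrictions belong to $\PP$. It is nonempty
by the extension property.

\begin{df}
Let $\psi$ be a map between sets of functions whose domains are sets of
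ordinals. We call $\psi$ \emph{causal} if, for every ordinal $\delta$,
\[
g\re\delta=h\re\delta\quad\Longrightarrow\quad
\psi(g)\re\delta=\psi(h)\re\delta .
\]
A finite $e\subseteq a$ \emph{separates} a finite $S\subseteq X_a$ if,
for any two distinct members of $S$, the least ordinal at which they
differ is in $e$. An \emph{$a$-template} is a set
$T=\{g\re e:g\in S\}$, where $S\subseteq X_a$ is finite and nonempty and
$e$ separates $S$. We call $S$ a \emph{witness} for $T$ and write
$e=\dom T$.
\end{df}

Restriction maps are causal, and so are compositions of causal maps.
If $S$ is a witness for $T$, then restriction is a bijection from $S$
to $T$, and separation implies that its inverse is causal too.

\begin{la}\label{templates}
Let $a\subseteq\omega_2$ be countable.
\begin{enumerate}
\item An $a$-template $T$ is a $b$-template whenever
$\dom T\subseteq b\subseteq a$.
\item The set of $a$-templates is unchanged in generic extensions.
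\item There are $a$-templates $T_n$, with domains increasing to $a$,
such that for each $a$-template $T$ and almost all $n$ there is a causal
$\theta:T\to T_n$ with $s\subseteq\theta(s)$ for all $s\in T$.
\end{enumerate}
\end{la}

\begin{proof}
For (1), restrict the members of a witness to $b$. For (2), the
existence of a witness is a $\Sigma^1_1$ statement about a real coding
$T$, the order on $a$, and the members of $\PP$ with domain in $a$.

For (3), list the countably many $a$-templates as $T^i$, choose
witnesses $S^i$, and put $S_n=\bigcup_{i\leq n}S^i$. Choose finite sets
$e_n$ increasing to $a$ so that $e_n$ separates $S_n$ and includes
$\dom T^i$ for $i\leq n$. Let $T_n=\{g\re e_n:g\in S_n\}$. For
$n\geq i$, the composition $T^i\to S^i\subseteq S_n\to T_n$ is as
required.
\end{proof}

A sequence as in (3) will be called \emph{exhaustive for $a$}.

\subsection{Conditions and Amalgamation}

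A \emph{block} on a set $C\subseteq\omega$ with \emph{support} $a$ is a
function $\sigma:a\to\omega^C$. For $x\in C$, let $\sigma[x]$ be the
function $\alpha\mapsto\sigma(\alpha)(x)$ on $a$. We also regard
$\sigma$ as an array indexed by $a\times C$, so that it can be restricted
to smaller rectangles. A set $K$ of blocks on $C$ with support $a$
\emph{carries} a template $T$ if there is a causal map $\psi:T\to K$
such that $s\subseteq\psi(s)[x]$ for all $s\in T$ and $x\in C$.

\begin{df}\label{Q}
Let $\I$ be an ideal on $\omega$. A condition in $\bQ(\I)$ consists of a
countable \emph{support} $a\subseteq\omega_2$, a partition of $\omega$
into nonempty members of $\I$, called \emph{cells}, and, for each cell
$C$, a nonempty finite set $K_C$ of blocks on $C$ with support $a$. We
require the following.
\begin{enumerate}
\item For each finite $e\subseteq a$, almost all cells $C$ have the
property that $\sigma[x]\re e\in\PP$ for all $\sigma\in K_C$ and
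$x\in C$.
\item Each $a$-template is carried by $K_C$ for almost all cells $C$.
\end{enumerate}
We put $q'\leq q$ if the support of $q'$ includes the support $a$ of $q$,
each cell $C$ of $q$ is included in a cell $C'$ of $q'$, and every member
of $K'_{C'}$ restricts on $a\times C$ to a member of $K_C$.
\end{df}

The condition with empty support and singleton cells is the largest.
We say that a cell $C$ carries $T$ when $K_C$ does. To \emph{freeze}
finitely many cells is to choose one block from the set attached to
each, and to merge these cells into a single cell whose only block is
the union of the chosen ones. This produces a stronger condition with
the same support.

Requirement (1) will make the generic functions realize $\PP$. The
purpose of (2) is the next lemma, which will give the chain condition.

\begin{la}\label{amalgam}
Let $q\in\bQ(\I)$ have support $a$.
\begin{enumerate}
\item For every countable $b$ with $a\subseteq b\subseteq\omega_2$,
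there is $q'\leq q$ with support $b$.
\item Let $\iota:a\to a'$ be an order isomorphism such that
$s\in\PP\iff s\circ\iota\in\PP$ for finite partial functions $s$ on $a'$.
Suppose that $a\cap a'=a\cap\rho=a'\cap\rho$ for some ordinal $\rho$.
Then $q$ and its copy $q^\iota$ with support $a'$ have a common
extension with support $a\cup a'$.
\end{enumerate}
\end{la}

\begin{proof}
We prove (2) with any countable $b\supseteq a\cup a'$ as the new support.
Taking $\iota$ to be the identity then gives (1). Note that $\iota$
fixes $a\cap\rho$ pointwise.

Let $\langle T_n\rangle$ be exhaustive for $b$, with witnesses $S_n$ and
domains $e_n$. Put
\[
S_n^*=\{g\re a:g\in S_n\}\cup\{g\circ\iota:g\in S_n\}\subseteq X_a .
\]
Choose a finite $e_n^*\subseteq a$ that separates $S_n^*$ and includes
$e_n\cap a$ and $\iota^{-1}[e_n\cap a']$. For each $n$, almost all cells
of $q$ carry the $a$-template $\{h\re e_n^*:h\in S_n^*\}$. We can
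therefore assign to almost all cells $C$, in a finite-to-one way, a
number $n=n(C)$ for which there is a causal map $\psi_C:S_n^*\to K_C$
satisfying
\[
\psi_C(h)[x]\re e_n^*=h\re e_n^*\qquad(h\in S_n^*,\ x\in C).
\]
For such a cell and for $g\in S_n$, define a block $\sigma_g$ on $C$ with
support $b$ by
\[
\sigma_g(\alpha)=\psi_C(g\re a)(\alpha),\qquad
\sigma_g(\iota(\alpha))=\psi_C(g\circ\iota)(\alpha)\qquad(\alpha\in a),
\]
letting $\sigma_g(\beta)$ be constant with value $g(\beta)$ for
$\beta\in b-(a\cup a')$. The two displayed clauses agree on $a\cap a'$,
because $g\re a$ and $g\circ\iota$ agree below $\rho$ and $\psi_C$ is
causal. Since $\iota$ preserves order, each $\sigma_g(\beta)$ depends
only on $g\re(\beta+1)$. So $g\mapsto\sigma_g$ is causal. Moreover,
$\sigma_g[x]\re e_n=g\re e_n$ for all $x\in C$.

Keep the cells of $q$, and let $K'_C=\{\sigma_g:g\in S_{n(C)}\}$. On each
of the finitely many remaining cells use a single block, made from some
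$\sigma\in K_C$, its copy on $a'$, and zeros on $b-(a\cup a')$. When
$n(C)$ is defined, $K'_C$ carries $T_{n(C)}$, and all its blocks give
members of $\PP$ on $e_{n(C)}$. By exhaustiveness, both requirements of
Definition~\ref{Q} hold. The resulting condition extends $q$ and
$q^\iota$.
\end{proof}

\subsection{Fusion}\label{fusion}

Meeting a dense set may freeze some cells, and a frozen cell need not
carry the templates we want. We shall therefore prepare $2^n$
alternatives at level $n$ of a fusion, in such a way that each point is
frozen in only one of them. The following property lets us choose among
the alternatives at the end.

\begin{df}
An ideal $\I$ \emph{has small branches} if, for every family
$\langle D_t:t\in2^{<\omega}\rangle$ of pairwise disjoint members of
$\I$, there is $r\in2^\omega$ with $\bigcup_nD_{r\re n}\in\I$.
\end{df}

In this subsection, fix such an ideal $\I$, a countable
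$A\subseteq\omega_2$, a sequence $\langle T_n\rangle$ exhaustive for $A$,
and a starting level $m\in\omega$. By Lemma~\ref{templates}(1), if a
condition has support between $\dom T_n$ and $A$, then almost all its
cells carry $T_n$.

\begin{df}
A \emph{state of level} $n\geq m$ has a support $a$, where
$\dom T_n\subseteq a\subseteq A$, and consists of the following data.
All the blocks in it have support $a$.
\begin{itemize}
\item Pairwise disjoint sets $D_*\neq\varnothing$ and $D_t$, for
$t\in2^{<\omega}$ with $m\leq|t|\leq n$, all in $\I$. We write $D$ for
their union and $D^l$ for $\bigcup_{|t|=l}D_t$.
\item A block $\tau$ on $D$.
\item For $m\leq l\leq n$, a causal map $\psi_l$ from $T_l$ to blocks on
$D^l$, such that $s\subseteq\psi_l(s)[x]$ for all $s\in T_l$ and
$x\in D^l$.
\item A \emph{tail}, defined like a condition except that its cells
partition $\omega-D$. Every cell of the tail must carry $T_n$.
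\end{itemize}
A \emph{choice} of level $n$ is a sequence
$\nu=\langle(t_l,s_l):m\leq l\leq n\rangle$ with $t_l\in2^l$ and
$s_l\in T_l$. Let $\tau_\nu$ be the block on $D$ that agrees with
$\psi_l(s_l)$ on each $D^l-D_{t_l}$ and with $\tau$ on the rest of $D$.
Let $q_\nu$ be the condition obtained from the tail by adding the cell
$D$ with the single block $\tau_\nu$.
\end{df}

There are only finitely many choices of a given level, and they do not
depend on the state.

\begin{la}\label{absorb}
Suppose we are given a state of level $n$, a choice $\nu$, a condition
$q'\leq q_\nu$ with support $a'\subseteq A$, and a finite set $F$ of cells
of $q'$. There is a new state of level $n$ and support $a'$, with
associated conditions $q^+_\mu$, such that
\begin{enumerate}
\item $q_\nu^+\leq q'$;
\item $q_\mu^+\leq q_\mu$ for every choice $\mu$;
\item every cell of the new tail is a cell of $q'$ outside $F$, with the
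same set of blocks.
\end{enumerate}
Among the sets $D_*$ and $D_t$, only $D_{t_n}$ changes, where $(t_n,s_n)$
is the last term of $\nu$, and it grows by a union of cells of the old
tail. The new blocks $\tau$ and $\psi_l(s)$ extend the old ones.
\end{la}

\begin{proof}
In $q'$, freeze the cell including $D$, the cells in $F$, and the cells
that do not carry $T_n$. Let $H$ be the merged cell and $\tau'$ its
block. Then $\tau'$ restricts to $\tau_\nu$ on $a\times D$, and $H-D$ is
a union of cells of the old tail. Add $H-D$ to $D_{t_n}$, and let the
unfrozen cells of $q'$ form the new tail.

Extend $\tau$ to $a'\times H$ by using $\tau'$ at all new entries. For
each cell $C\subseteq H-D$ of the old tail, fix a map $\psi_C$ witnessing
that $C$ carries $T_n$, and extend $\psi_n(s)$ to $a\times C$ by
$\psi_C(s)$. Finally, extend every $\psi_l(s)$ to the coordinates in
$a'-a$ by using $\tau'$. These last values do not depend on $s$, so the
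new maps $\psi_l$ are causal. Since $\dom T_l\subseteq a$, we still have
$s\subseteq\psi_l(s)[x]$. Thus we have a state, and (3) holds.

The new block for $\nu$ is exactly $\tau'$, which gives (1). For (2), the
new block for $\mu$ restricts to the old $\tau_\mu$ on $a\times D$. On
$a\times C$, where $C\subseteq H-D$ is a cell of the old tail, it agrees
either with $\tau'$ or with some $\psi_C(s)$. In both cases this
restriction is in $K_C$. The other cells of the old tail are included in
unfrozen cells of $q'$, and for them we use $q'\leq q_\nu$.
\end{proof}

We call an application of this lemma an \emph{absorption}. Two more
operations are needed.

To \emph{start} from a condition $q$ with support included in $A$, first
extend $q$, by Lemma~\ref{amalgam}(1), adding $\dom T_m$ to its support.
Freeze the cell containing $0$ and the cells that do not carry $T_m$.
Let $D_*$ be the merged cell, let $\tau$ be its block, and let the other
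cells form the tail. With $D_t=\varnothing$ for $|t|=m$, this is a state
of level $m$.

To \emph{promote} a state of level $n$, take any choice $\nu$ and any
$q'\leq q_\nu$ with support $a\cup\dom T_{n+1}$. Perform an absorption,
with $F$ consisting of the cells that meet $\{0,\dots,n\}$ or do not carry
$T_{n+1}$. Then put $D_t=\varnothing$ for $|t|=n+1$ to obtain a state of
level $n+1$.

A \emph{run from $q$} starts from $q$ and then, at each level $n\geq m$,
performs finitely many absorptions followed by a promotion. By
Lemma~\ref{absorb}(2), the condition associated to a choice $\mu$ at any
time extends the conditions associated to $\mu$, or to its initial
segments, at all earlier times.

\begin{la}\label{limit}
For every run from $q$ there is $q_\infty\leq q$, with support $A$, that has
the following property. Given any state of the run and any
$q^*\leq q_\infty$, there is an extension of $q^*$, with the same support as
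$q^*$, that extends one of the conditions $q_\nu$ of that state.
\end{la}

\begin{proof}
Each $D_t$ stops changing at the end of level $|t|$, so its final value
is in $\I$. Put $D_t=\varnothing$ for $|t|<m$. Because of the promotions,
$D_*$ and the final $D_t$'s cover $\omega$, and the supports increase to
$A$. Taking unions, we obtain a block $\tau$ on $\omega$ and causal maps
$\psi_l$ from $T_l$ to blocks on $D^l$, all with support $A$.

Choose $r\in2^\omega$ so that
\[
B=D_*\cup\bigcup_lD_{r\re l}\in\I .
\]
The cells of $q_\infty$ are $B$ and the nonempty sets $D^l-D_{r\re l}$ for
$l\geq m$. The only block on $B$ is the restriction of $\tau$. The blocks
on $D^l-D_{r\re l}$ are the restrictions of the $\psi_l(s)$ for
$s\in T_l$. This cell carries $T_l$, and its blocks give members of $\PP$
on $\dom T_l$. So $q_\infty$ is a condition.

Let $C$ be a cell of the tail of some state, with support $a$. We claim:
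\begin{itemize}
\item[$(*)$] $C$ is included in a cell of $q_\infty$, and all the blocks of
that cell restrict on $a\times C$ to members of $K_C$.
\end{itemize}
Cells are never split during the run, so $C$ is eventually absorbed into
a single $D_t$. Let $l=|t|$. Then $C\subseteq B$ if $t=r\re l$, and
$C\subseteq D^l-D_{r\re l}$ otherwise. In either case, each block of the
relevant cell agrees on $a\times C$ with the block $\tau_\mu$ of the last
state of level $l$, for some choice $\mu$ whose last term has the form
$(r\re l,s)$. The condition $q_\mu$ of that state extends a condition in
which $C$ is a cell with block set $K_C$. This proves $(*)$. Applying it
to the initial state, and recalling how $\tau$ was chosen on $D_*$, we get
$q_\infty\leq q$.

Now consider a state of level $n$ and $q^*\leq q_\infty$. Freeze the finitely
many cells of $q^*$ that meet $B\cup D^m\cup\dots\cup D^n$, where the $D^l$
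have their final values. On the coordinates in $A$, the resulting block
agrees with $\tau$ on $B$, and with some $\psi_l(s_l)$ on $D^l-D_{r\re l}$
for each $m\leq l\leq n$. Put $\nu=\langle(r\re l,s_l):m\leq l\leq n\rangle$.
Then the frozen block extends the block $\tau_\nu$ of the given state.
Together with $(*)$, this shows that the frozen condition extends $q_\nu$.
\end{proof}

\section{Realizing Patterns Modulo All Ultrafilters}\label{all}

From now on the ground model $V$ satisfies GCH. This section is devoted
to the following theorem.

\begin{thm}\label{realize}
For every pattern family $\PP$ there is a proper,
$\omega^\omega$-bounding, $\aleph_2$-c.c.\ forcing $\bP$ which forces that
$2^{\aleph_0}=\aleph_2$ and that $\PP$ is realized modulo every ultrafilter
on $\omega$.
\end{thm}

\subsection{The Forcing}

Let $\bS$ be the countable support product of $\omega_2$ copies of Sacks
forcing, and let $\bS_\delta$ be the product of the first $\delta$ copies.
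The generic reals $r_\alpha\in2^\omega$ are pairwise distinct.

We use the usual fusion apparatus for $\bS$; see \cite{baumgartner}. For
finite $F\subseteq\omega_2$ and $\eta:F\to2^n$, let $p*\eta$ be obtained
from $p$ by following $\eta(\alpha)$ through the first $n$ splittings of
$p(\alpha)$, for each $\alpha\in F$. These conditions form a finite maximal
antichain below $p$. Write $p'\leq_{F,n}p$ if $p'*\eta\leq p*\eta$ for all
such $\eta$. Then:
\begin{itemize}
\item[(S1)] If $p'\leq p*\eta$, there is $p''\leq_{F,n}p$ with
$p''*\eta=p'$.
\item[(S2)] Suppose $p_{n+1}\leq_{F_n,n}p_n$ for all $n$, where the $F_n$
increase and their union includes the supports of all the $p_n$. Then
there is $p_\infty$ with $p_\infty\leq_{F_n,n}p_{n+1}$ for all $n$.
\end{itemize}
These products are proper.

A \emph{countable name} for a subset of $\omega$ is a countable set of pairs
$(\check k,p)$ with $k\in\omega$ and $p$ a condition. We use the same term
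for subsets of other fixed countable sets. For $\delta<\omega_2$, CH gives
$|\bS_\delta|\leq\aleph_1$, so there are at most $\aleph_1$ countable
$\bS_\delta$-names. If $p\in\bS$ is generic for a countable elementary
submodel containing $\delta$ and an $\bS_\delta$-name $\dot x$ for a subset of
$\omega$, then $p\re\delta$ forces $\dot x$ to equal a certain countable name.
In particular, every real added by $\bS_\delta$ has a countable name.

Let $J$ be the set of pairs $j=(\delta_j,\dot\I_j)$ in which
$\delta_j<\omega_2$ and $\dot\I_j$ is an $\bS_{\delta_j}$-name for an ideal
with small branches in the $\bS_{\delta_j}$-extension. Here and below we
take one name from each class of names forced to be equal. Such a name
$\dot\I_j$ is determined by the pairs $(p,\dot x)$ for which $\dot x$ is a
countable name and $p\forces\dot x\in\dot\I_j$. Hence
$|J|\leq2^{\aleph_1}=\aleph_2$.

\begin{df}
A condition in $\bP$ is a pair $(p,q)$ where $p\in\bS$ and $q$ is a function
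on a countable subset of $J$. Each $q(j)$ is an $\bS_{\delta_j}$-name for a
condition in $\bQ(\dot\I_j)$, whose support is forced by the largest
condition to be a specific countable set from $V$. We put
$(p',q')\leq(p,q)$ if $p'\leq p$, $\dom q'\supseteq\dom q$, and
$p'\re\delta_j\forces q'(j)\leq q(j)$ for all $j\in\dom q$.
\end{df}

The forcing $\bQ(\dot\I_j)$ is computed in the $\bS_{\delta_j}$-extension.
The map $(p,q)\mapsto p\re\delta$ is a projection onto $\bS_\delta$, so we may
regard $\bS_\delta$-names as $\bP$-names.

Suppose $(p',q')\leq(p,q)$. Wherever $q'(j)\leq q(j)$ fails, we can redefine
$q'(j)$ as an extension of $q(j)$ with the same support as $q'(j)$, by
Lemma~\ref{amalgam}(1). This changes nothing below $p'\re\delta_j$. Thus,
after passing to an equivalent condition, we may assume that the largest
condition forces $q'(j)\leq q(j)$ for every $j\in\dom q$. We call such an
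extension \emph{normalized}.

\subsection{Preservation Properties}

\begin{la}\label{proper}
$\bP$ is proper and $\omega^\omega$-bounding.
\end{la}

\begin{proof}
Let $M$ be a countable elementary submodel of a sufficiently large
$H(\theta)$, containing $\PP$, $\bP$, and a condition $(p_0,q_0)$. List the
dense open subsets of $\bP$ in $M$ as $\mathcal D_n$. We shall find
$(p_\infty,q_\infty)\leq(p_0,q_0)$ and finite sets
$\mathcal E_n\subseteq\mathcal D_n\cap M$ that are predense below
$(p_\infty,q_\infty)$. This condition is then $M$-generic. It also leaves only
finitely many possibilities for each value of any name in $M$ for a member
of $\omega^\omega$. So both assertions will follow.

Let $A=M\cap\omega_2$, let $F_n$ be finite sets increasing to $A$, and list
$M\cap J$ without repetitions as $j_0,j_1,\dots$. Fix a sequence
$\langle T_n\rangle$ exhaustive for $A$. Each $T_n$ belongs to $M$, and by
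Lemma~\ref{templates}(2) the sequence remains exhaustive in generic
extensions. At coordinate $j_m$ we shall construct an
$\bS_{\delta_{j_m}}$-name for a run with starting level $m$.

During stage $n$ we maintain a condition $p\in\bS$, names for states of
level $n$ at $j_0,\dots,j_n$, and a countable function giving names for
conditions at some other coordinates. All supports are specific sets from
$V$, and all these objects belong to $M$. Each operation of
Subsection~\ref{fusion} refers to only finitely many templates $T_l$, and
uses $A$ only to ensure that they are templates for the current support.
So, by the maximal principle and elementarity, each operation can be
carried out on names inside $M$.

Begin with $(p_0,q_0)$. At the beginning of stage $n$ we have $p=p_n$, and we
start a run at $j_n$ from the current condition at that coordinate, or from
the largest condition if there is none. Consider the finitely many tuples
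\[
w=(\eta,\nu_0,\dots,\nu_n),
\]
where $\eta:F_n\to2^n$ and $\nu_i$ is a choice of level $n$ for the run at
$j_i$. Let $R(w)\in\bP\cap M$ have Sacks part $p*\eta$, the name for
$q_{\nu_i}$ at $j_i$ for $i\leq n$, and the current names elsewhere.

Treat the tuples one after another. When treating $w$, choose a normalized
extension $(p',q')\in\mathcal D_n\cap M$ of the current $R(w)$. Replace $p$ by
the condition given by (S1). At each $j_i$ with $i\leq n$, perform an
absorption with $\nu_i$ and $q'(j_i)$. At the other coordinates, adopt the
names from $q'$. By Lemma~\ref{absorb}, the new $R(w)$ extends $(p',q')$, and
each new $R(w')$ extends the old $R(w')$.

When all tuples have been treated, let $\mathcal E_n$ be the set of the
current conditions $R(w)$. It is included in $\mathcal D_n\cap M$. Let
$p_{n+1}$ be the current $p$, so that $p_{n+1}\leq_{F_n,n}p_n$. End the stage
by promoting the states at $j_0,\dots,j_n$.

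After all stages, obtain $p_\infty$ from (S2). The sequence of names
constructed at $j_m$ belongs to $V$, so it yields an
$\bS_{\delta_{j_m}}$-name for a run. Let $q_\infty(j_m)$ name the condition
that Lemma~\ref{limit} provides for this run. Every coordinate used in the
construction lies in $M\cap J$, and $(p_\infty,q_\infty)\leq(p_0,q_0)$.

To check predensity, fix $n$ and $(p^*,q^*)\leq(p_\infty,q_\infty)$. Strengthen
$p^*$ so that $p^*\leq p_\infty*\eta\leq p_{n+1}*\eta$ for some
$\eta:F_n\to2^n$. For each $i\leq n$, apply Lemma~\ref{limit} to $q^*(j_i)$ and
the state used at $j_i$ in defining $\mathcal E_n$. Replace $q^*(j_i)$ by a
name for the resulting extension, and strengthen $p^*$ to decide the
resulting choice $\nu_i$. At a coordinate $j_m$ with $m>n$, the name
$q_\infty(j_m)$ is already forced to extend any name used there at stage $n$.
The condition obtained therefore extends the member of $\mathcal E_n$
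indexed by $(\eta,\nu_0,\dots,\nu_n)$.
\end{proof}

\begin{la}\label{cc}
$\bP$ is $\aleph_2$-c.c.\ and forces $2^{\aleph_0}=\aleph_2$.
\end{la}

\begin{proof}
Let $(p_\xi,q_\xi)$, for $\xi<\omega_2$, be conditions. Let $a_{\xi,j}$ be the
support of $q_\xi(j)$, and let $b_\xi=\bigcup_ja_{\xi,j}$. Transfer $q_\xi(j)$
from $a_{\xi,j}$ to the order type of $a_{\xi,j}$, and code the result as a
subset of $\omega$, using a coding fixed in $V$ for each countable order type.
By extending $p_\xi$ to a condition generic for a countable model containing
$q_\xi$, we may assume that $p_\xi\re\delta_j$ forces this code to equal a
countable $\bS_{\delta_j}$-name $\dot x_{\xi,j}$, for all $j\in\dom q_\xi$.

By CH and the $\Delta$-system lemma, we may assume that the supports of the
$p_\xi$, the sets $\dom q_\xi$, and the sets $b_\xi$ form three
$\Delta$-systems. Let $J_0$ and $b$ be the roots of the last two, and choose
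$\rho<\omega_2$ with $b\subseteq\rho$. Discarding at most $\aleph_1$ indices, we
have $b_\xi\cap\rho=b$ for all $\xi$. By CH again, there are $\xi\neq\zeta$
such that
\begin{itemize}
\item $p_\xi$ and $p_\zeta$ agree on the intersection of their supports;
\item there is an order isomorphism $\iota:b_\xi\to b_\zeta$ that preserves
membership and non-membership in $\PP$ and maps $a_{\xi,j}$ onto
$a_{\zeta,j}$ for all $j\in J_0$;
\item $\dot x_{\xi,j}=\dot x_{\zeta,j}$ for all $j\in J_0$.
\end{itemize}
Let $p$ be a common extension of $p_\xi$ and $p_\zeta$. For $j\in J_0$, the
condition $p\re\delta_j$ forces that $q_\zeta(j)$ is the copy of $q_\xi(j)$ under
$\iota$. By Lemma~\ref{amalgam}, there is a name $q(j)$ for a condition with
support $a_{\xi,j}\cup a_{\zeta,j}$ which $p\re\delta_j$ forces to extend both.
Outside $J_0$, let $q$ agree with whichever of $q_\xi$ and $q_\zeta$ is defined.
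Then $(p,q)$ extends $(p_\xi,q_\xi)$ and $(p_\zeta,q_\zeta)$.

By GCH, $|\bP|=\aleph_2$, so there are at most $\aleph_2^{\aleph_1}=\aleph_2$
nice names for reals. The $r_\alpha$ give the opposite inequality.
\end{proof}

Lemmas~\ref{proper} and~\ref{cc} show that $\bP$ preserves cardinals.

\subsection{Finding an Ideal for an Ultrafilter}

The trace of an ultrafilter on an intermediate Sacks extension need not
belong to that extension. The next lemma shows that a large enough part of
the trace does.

\begin{la}\label{catch}
If $\dot\U$ is a $\bP$-name for an ultrafilter on $\omega$, then there is
$j\in J$ such that $\forces_\bP\dot\I_j\cap\dot\U=\varnothing$.
\end{la}

\begin{proof}
Let $\dot D$ be a countable $\bS$-name for a subset of
$2^{<\omega}\times\omega$, with sections $\dot D_t$. Call $\alpha<\omega_2$
\emph{bad} for $\dot D$ if some condition in $\bP$ forces that the $\dot D_t$ are
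pairwise disjoint, that none of them is in $\dot\U$, and that
$\bigcup_n\dot D_{\dot r_\alpha\re n}\in\dot\U$.

For a disjoint family, the unions along two different branches intersect in a
finite union of sections. Hence conditions witnessing the badness of different
ordinals are incompatible. By Lemma~\ref{cc}, at most $\aleph_1$ ordinals are bad
for $\dot D$.

For each $\gamma<\omega_2$ there are at most $\aleph_1$ countable
$\bS_\gamma$-names. If $\delta$ has cofinality $\omega_1$, then each countable
$\bS_\delta$-name is an $\bS_\gamma$-name for some $\gamma<\delta$. So a closure
argument gives $\delta<\omega_2$ of cofinality $\omega_1$ such that, for every
countable $\bS_\delta$-name $\dot D$, some $\alpha<\delta$ is not bad for $\dot D$.

In an $\bS_\delta$-generic extension $V[G_\delta]$, let $\I$ consist of those
$X\subseteq\omega$ for which the quotient $\bP/G_\delta$ forces $X\notin\dot\U$. This
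is a proper ideal containing the finite sets. Let $\langle D_t\rangle$ be a
disjoint family of members of $\I$ in $V[G_\delta]$. Take a countable name for it
and an $\alpha<\delta$ that is not bad for this name. Then $r_\alpha\in V[G_\delta]$,
and the quotient forces $\bigcup_nD_{r_\alpha\re n}\notin\dot\U$. So this union is in
$\I$. Thus $\I$ has small branches, and $j=(\delta,\dot\I)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize}]
Only the realization of $\PP$ remains to be proved. Let $G$ be $\bP$-generic and
let $\U\in V[G]$ be an ultrafilter on $\omega$. By Lemma~\ref{catch}, fix $j$ such
that the interpretation $\I_j$ of $\dot\I_j$ is disjoint from $\U$. The
interpretations of the names $q(j)$, for $(p,q)\in G$ with $j\in\dom q$, form a
directed set $H\subseteq\bQ(\I_j)$.

By Lemma~\ref{amalgam}(1), freezing, and genericity, for all $\alpha<\omega_2$ and
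$x\in\omega$ there is a condition in $H$ whose support contains $\alpha$ and in which
the cell of $x$ has a single block $\sigma$. Put $f_\alpha(x)=\sigma(\alpha)(x)$. This
is well defined because $H$ is directed.

Given a finite $e\subseteq\omega_2$, take a condition in $H$ whose support includes
$e$. For each of its cells $C$ and each $x\in C$, directedness shows that
$\langle f_\alpha(x):\alpha\in e\rangle=\sigma[x]\re e$ for some $\sigma\in K_C$. By
Definition~\ref{Q}(1), this function belongs to $\PP$ for all $x$ outside a finite
union of cells. That union is in $\I_j$, so its complement is in $\U$.
\end{proof}

\section{Solving Systems in Ultrapowers}\label{solve}

We now choose the pattern family and prove Theorem~\ref{systems}. The patterns
come from a forcing that makes $\omega_2$ countable. We then take advantage of the
fact that $\omega_2$ is still a cardinal in the model where they are realized.

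Let $\bB$ be the poset of finite partial injections from $\omega_2$ to $\omega$, and
let $\dot c$ name the generic injection. Let $\Lambda=[\omega_1]^{<\omega}$. In $V$,
fix bijections $\pi_\delta:\delta\to\omega_1$ for $\omega_1\leq\delta<\omega_2$, and
surjections $w_\eta:\omega\to\eta+1$ for $\eta<\omega_1$. For $z\in\Lambda$ put
\[
\operatorname{cl}(z)=\{w_\eta(n):\eta\in z,\ n<|z|\}\in\Lambda .
\]
Let $\mathcal Z$ consist of the following $\bB$-names for members of $\Lambda$,
where $\alpha<\omega_2$, $\xi<\omega_1$, and $\omega_1\leq\delta<\omega_2$:
\begin{align*}
\dot Z_\alpha&=\{\zeta<\omega_1:\dot c(\zeta)<\dot c(\alpha)\},\\
\dot Z_{\xi,\delta}&=\operatorname{cl}\bigl(\{\pi_\delta(\beta):
\beta<\delta,\ \dot c(\beta)\leq\dot c(\xi)\}\bigr).
\end{align*}
In these names $\omega_1$ and $\Lambda$ denote the ground model objects.

There are $\aleph_2$ functions $h:\Lambda\to\omega$ in $V$. So we can list as
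$\langle\dot n_\gamma:\gamma<\omega_2\rangle$ all the names $\dot c(\alpha)$ and all the
names $h(\dot Z)$ with $h$ such a function and $\dot Z\in\mathcal Z$. Let $\PP$ be the
set of finite partial functions $s$ such that some condition in $\bB$ forces
$\dot n_\gamma=s(\gamma)$ for all $\gamma\in\dom s$. This is a pattern family.

For the rest of the paper, $V[G]$ is the extension that Theorem~\ref{realize}
provides for this $\PP$. Fix an ultrafilter $\U$ on $\omega$ in $V[G]$, and functions
realizing $\PP$ modulo $\U$. For a listed name $\dot n$, write $\dot n^*$ for the
corresponding function. The definition of $\PP$ gives the following transfer
principle.
\begin{itemize}
\item[$(\dagger)$] Let $R\subseteq\omega^k$ be in $V$, and let
$\dot m_1,\dots,\dot m_k$ be listed names. If
$\forces_\bB R(\dot m_1,\dots,\dot m_k)$, then
$\{x:R(\dot m_1^*(x),\dots,\dot m_k^*(x))\}\in\U$.
\end{itemize}
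For $\zeta<\omega_1$, let $\chi_\zeta:\Lambda\to2$ be the characteristic function of
$\{z:\zeta\in z\}$.

\begin{la}\label{fine}
There is $\dot Z\in\mathcal Z$ such that, for every $\zeta<\omega_1$, the function
$\chi_\zeta(\dot Z)^*$ equals $1$ modulo $\U$.
\end{la}

\begin{proof}
Write $c_\alpha=\dot c(\alpha)^*$. Suppose first that, for some $\alpha$, we have
$c_\zeta<c_\alpha$ modulo $\U$ for all $\zeta<\omega_1$. It is forced that
$\dot c(\zeta)<\dot c(\alpha)$ implies $\chi_\zeta(\dot Z_\alpha)=1$. So $\dot Z_\alpha$
works, by $(\dagger)$.

Otherwise, for each $\beta<\omega_2$ there is $\xi<\omega_1$ with $c_\beta\leq c_\xi$
modulo $\U$. Since $\omega_1$ and $\omega_2$ are preserved, a single $\xi$ serves for
$\aleph_2$ many $\beta$. Hence, for some $\delta<\omega_2$, the set
\[
\Gamma=\{\beta<\delta:c_\beta\leq c_\xi\text{ modulo }\U\}
\]
is uncountable. Given $\zeta<\omega_1$, choose $\beta_0\in\Gamma$ with
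$\pi_\delta(\beta_0)\geq\zeta$, and choose $n$ with $w_{\pi_\delta(\beta_0)}(n)=\zeta$.
Choose $n$ further distinct members $\beta_1,\dots,\beta_n$ of $\Gamma$. It is forced
that, if $\dot c(\beta_i)\leq\dot c(\xi)$ for all $i\leq n$, then
$\chi_\zeta(\dot Z_{\xi,\delta})=1$. So $\dot Z_{\xi,\delta}$ works, again by $(\dagger)$.
\end{proof}

Let $\mathcal F\in V$ be the filter on $\Lambda$ generated by the sets
$\{z:\zeta\in z\}$ for $\zeta<\omega_1$. These $\aleph_1$ sets form a point-finite
family, which means that $\mathcal F$ is a regular filter.

\begin{cor}\label{push}
There is a map assigning to each $h:\Lambda\to\omega$ in $V$ a function
$\widehat h:\omega\to\omega$ such that, for every $R\subseteq\omega^k$ in $V$,
\[
\{z:R(h_1(z),\dots,h_k(z))\}\in\mathcal F\ \Longrightarrow\
\{x:R(\widehat h_1(x),\dots,\widehat h_k(x))\}\in\U .
\]
\end{cor}

\begin{proof}
Take $\dot Z$ from Lemma~\ref{fine}, and put $\widehat h=h(\dot Z)^*$. Suppose that
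$R(h_1(z),\dots,h_k(z))$ holds for all $z$ including a fixed $z_0\in\Lambda$. It is
then forced that, if $\chi_\zeta(\dot Z)=1$ for all $\zeta\in z_0$, then
$R(h_1(\dot Z),\dots,h_k(\dot Z))$. Apply $(\dagger)$.
\end{proof}

For systems of size $\aleph_2$ we need the following special case of the embedding
theorem of Kennedy and Shelah. Their hypothesis, the transfer principle
$\langle\aleph_0,\aleph_1\rangle\to\langle\aleph_1,\aleph_2\rangle$, follows from GCH by
Chang's two-cardinal theorem \cite{chang}.

\begin{prop}[\cite{ks}]\label{KS}
Assume GCH. Let $\mathcal F$ be a regular filter on a set $\Lambda$ of size
$\aleph_1$. Let $M$ and $N$ be elementarily equivalent structures for a relational
language of size at most $\aleph_1$, with $|M|\leq\aleph_2$. Then there is a
homomorphism from $M$ to the reduced power $N^\Lambda/\mathcal F$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{systems}]
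Let $\Sigma\in V$ be a finitely satisfiable system. By Corollary~\ref{push}, it
suffices to find, in $V$, functions $h_\alpha:\Lambda\to\omega$ that satisfy each
expression of $\Sigma$ on a set in $\mathcal F$.

If $|\Sigma|\leq\aleph_1$, index $\Sigma$ by countable ordinals. For each $z\in\Lambda$,
let $\langle h_\alpha(z):\alpha<\omega_2\rangle$ solve the finitely many expressions with
indices in $z$.

In general, let $N$ be the structure on $\omega$ with all finitary relations in $V$.
Its language has size $\aleph_1$. By the compactness and L\"owenheim-Skolem theorems,
$\Sigma$ has a solution $\langle m_\alpha\rangle$ in some $M\equiv N$ of size at most
$\aleph_2$. Let $h_\alpha$ represent the image of $m_\alpha$ under the homomorphism from
Proposition~\ref{KS}.
\end{proof}

\section{Rudin-Keisler Predecessors in the Extension}\label{semi}

We finish by showing that $V[G]$ satisfies Theorem~\ref{main}. Under CH there are
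$2^{\aleph_1}$ pairwise non-isomorphic selective ultrafilters (see \cite{blassrk}). Fix
$\aleph_2$ of them in $V$, say $\W_\alpha$ for $\alpha<\omega_2$. They need not generate
ultrafilters in $V[G]$, but the following standard consequence of
$\omega^\omega$-bounding keeps their extensions apart.

\begin{la}\label{apart}
In $V[G]$, suppose that $\VV_0$ and $\VV_1$ are ultrafilters and that $u_0$ and $u_1$ are
finite-to-one maps with $u_0(\VV_0)\supseteq\W_\alpha$ and $u_1(\VV_1)\supseteq\W_\beta$,
where $\alpha\neq\beta$. Then $\VV_0$ and $\VV_1$ are not nearly coherent.
\end{la}

\begin{proof}
Suppose that $f_0(\VV_0)=f_1(\VV_1)$ with $f_0$ and $f_1$ finite-to-one. The relation
\[
L=\{(u_0(x),u_1(y)):f_0(x)=f_1(y)\}
\]
has finite horizontal and vertical sections. It meets $E_0\times E_1$ whenever
$E_0\in\W_\alpha$ and $E_1\in\W_\beta$, because $f_0[u_0^{-1}[E_0]]$ and
$f_1[u_1^{-1}[E_1]]$ belong to the same ultrafilter.

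By $\omega^\omega$-bounding, there is an increasing $g\in V$ such that $(k,l)\in L$ implies
$k\leq g(l)$ and $l\leq g(k)$. So there is a partition of $\omega$ into finite intervals, in
$V$, such that the coordinates of any pair in $L$ lie in the same interval or in adjacent
ones. Let $h\in V$ send the $n$th interval to $n$. Then $|h(k)-h(l)|\leq1$ for all
$(k,l)\in L$.

Work in $V$. By selectivity, the images of $\W_\alpha$ under $h$, $h+1$, and
$\max(h-1,0)$ are isomorphic to $\W_\alpha$, while $h(\W_\beta)$ is isomorphic to $\W_\beta$.
Hence $h(\W_\beta)$ differs from the other three images. It follows that there are
$E_0\in\W_\alpha$ and $E_1\in\W_\beta$ such that $|h(k)-h(l)|\geq2$ for all $k\in E_0$ and
$l\in E_1$. Then $L$ misses $E_0\times E_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\U\in V[G]$ be an ultrafilter on $\omega$.

For (1), consider the system that requires $y_0\in E$ for all $E\in\W_0$ and $y_1\in E$ for
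all $E\in\W_1$. It is finitely satisfiable and has size $\aleph_1$. A solution modulo $\U$
gives ultrafilters $f_0(\U)\supseteq\W_0$ and $f_1(\U)\supseteq\W_1$. If $\U$ were a
semi-P-point, both would be finite-to-one images of $\U$. By Lemma~\ref{apart}, $\U$ would
then fail to be nearly coherent with itself, which is absurd.

For (2), let the unknowns range over the countable set $Y=\{(k,l)\in\omega^2:k<l\}$, with
projections $\mathrm{pr}_1$ and $\mathrm{pr}_2$. Note that $\mathrm{pr}_2$ is finite-to-one on
$Y$. In $V$, fix an independent family of functions $g_\xi:\omega\to Y$, for $\xi<\omega_1$.
This means that any prescribed values of finitely many $g_\xi$ are attained simultaneously
at some point; such families exist by \cite{ek}. Fix also injections
$i_\beta:\beta\to\omega_1$ for $\beta<\omega_2$. Let $\Sigma$ consist of the requirements
\begin{align*}
\mathrm{pr}_2(y_\beta)&\in E&&(\beta<\omega_2,\ E\in\W_\beta),\\
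g_{i_\beta(\alpha)}(\mathrm{pr}_1(y_\beta))&=y_\alpha&&(\alpha<\beta<\omega_2).
\end{align*}
To solve a finite part of $\Sigma$, treat its unknowns in increasing order. For $y_\beta$, use
independence to choose a first coordinate $k$ satisfying the equations. Then choose a second
coordinate $l>k$ in the finitely many required members of $\W_\beta$.

By Theorem~\ref{systems}, $\Sigma$ has a solution $\langle f_\beta:\beta<\omega_2\rangle$
modulo $\U$. Put $\U_\beta=f_\beta(\U)$. The first group of requirements gives
$\mathrm{pr}_2(\U_\beta)\supseteq\W_\beta$. So the $\U_\beta$ are non-principal, and by
Lemma~\ref{apart} no two of them are nearly coherent. The second group gives
$\U_\alpha\leq_{RK}\U_\beta$ for $\alpha<\beta$. These inequalities are strict, because
Rudin-Keisler equivalent ultrafilters are isomorphic and hence nearly coherent.
\end{proof}

\end{document}
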